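\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ov}{\overline}
\newcommand{\uu}{\langle u\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}
\newcommand{\Sel}{\mathrm{Sel}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
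\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asai Selmer groups as congruence modules]{The Selmer group of the Asai representation as a congruence module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger showed that the Selmer group of the critical Asai representation of a Bianchi modular form is non-zero if the induced Galois representation is congruent to a suitable stable one. We replace this conditional implication by an exact description of the group. At an ordinary prime $q$, under mild conditions, we identify its $q^N$-torsion for every $N$ with the dual of an explicit module over the Hecke algebra of stable Siegel cuspforms of cohomological weight. No congruence is assumed, and we obtain a necessary and sufficient condition for non-vanishing. We also prove a quantitative form of Berger's theorem under weaker residual hypotheses, and a converse with torsion coefficients.
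\end{abstract}

\maketitle

\section{Introduction}

Ribet's converse to Herbrand's theorem \cite{Ribet} is proved in two steps. Divisibility of a Bernoulli number leads to a congruence between an Eisenstein series and a cuspform, and the congruence leads to a non-split extension of Galois representations. Berger \cite{Ber15} carried out the second step for the Asai $L$-function of a Bianchi modular form. In this paper we ask how much of the Selmer group can be recovered from congruences, and show that at ordinary primes all of it can.

Let $K$ be an imaginary quadratic field with quadratic character $\chi$. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\bfA_K)$ of weight $k\ge2$ and trivial central character. Fix an odd prime $q$ unramified in $K$, and a sufficiently large finite extension $E$ of $\bfQ_q$ with ring of integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. Write $\rho:G_K\to\GL_2(\Oo)$ for the Galois representation of $\pi$, and put $r=\ind_K^{\bfQ}\rho$. For a finite set of primes $\Sigma\not\ni q$ the Bloch-Kato conjecture \cite{BK} relates $L^\Sigma(1,\As^{(-1)^k}(\pi))$ to
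$$\Sel=H^1_\Sigma\bigl(\bfQ,\As^{(-1)^k}(\rho)(1-k)\otimes E/\Oo\bigr).$$

Theorem 5.1 of \cite{Ber15} states that $\Sel\ne0$ if $\ov r$ is irreducible and $r$ is congruent to a short crystalline, essentially self-dual representation $\tilde R$ with suitable odd multiplier which is absolutely irreducible on $G_K$. It was extended to $\GL_n$ over CM fields in \cite{Ber18}, with the same conclusion. These theorems produce a single class, and they leave open whether $\tilde R$ exists. Such an $\tilde R$ has repeated Hodge-Tate weights. It should come from a Siegel modular form of the non-cohomological weight $(k,2)$, where congruences need not lift to characteristic zero.

Our main result, Theorem \ref{main}, computes $\Sel$ from forms of cohomological weight. Suppose that $\pi$ is ordinary at $q\ge7$, that $\ov r|_{G_{\bfQ(\zeta_q)}}$ is absolutely irreducible, and that $\Sigma$ contains the primes ramified for $\pi$ or $K$. We also impose a genericity condition at $q$, which is automatic for $3\le k\le q-2$. For $N\ge1$ put $m=(q-1)q^{N-1}$. Consider the ordinary Siegel eigenforms of weight $(k+m,2+m)$ and central character $\chi^k$ which are unramified outside $\Sigma$ and congruent to the theta lift of $\pi$. Let $\bfT$ be the algebra generated by their Hecke operators $T_\ell$ for $\ell\notin\Sigma\cup\{q\}$. Let $\fI$ be its ideal generated by the $T_\ell-a_v(\pi)-a_{\ov v}(\pi)$ for those $\ell$ which split as $v\ov v$ in $K$. We prove that
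\begin{equation}\label{intro}
\frac{\bfT[T_q]}{\bfT+\fI\,\bfT[T_q]}\ \cong\ \Oo/q^N\oplus\bigl(\Sel[q^N]\bigr)^\vee ,
\end{equation}
where $(\cdot)^\vee=\Hom_\Oo(\cdot,E/\Oo)$. The second summand is generated by the classes of $T_\ell T_q$ for $\ell$ inert. Taking $N=1$ we get, in the single weight $(k+q-1,q+1)$,
$$\Sel\ne0\quad\Longleftrightarrow\quad T_\ell T_q\notin\bfT\text{ for some inert }\ell\notin\Sigma\cup\{q\}.$$
Corollary \ref{cor} records further consequences, among them an upper bound for the number of generators of $\Sel^\vee$.

The proof has a Galois half and an automorphic half. The Galois half, Theorem \ref{galois}, holds in the short crystalline case as well as the ordinary one. Twisting by $\chi$ is an involution of the symplectic deformation ring $R$ of $\ov r$, and $\Sel^\vee$ is the fibre at $r$ of its $(-1)$-eigenspace. This recovers Berger's theorem, bounds the length of $\Sel$ below by the full congruence number, and gives a converse over $\bfF[\delta]/\delta^2$. It also allows $\ov\rho$ to be reducible or to descend to $G_\bfQ$, provided the adjoint representation of $\ov r$ has no invariants. The automorphic half is the isomorphism $\bfT[T_q]/\bfT\cong R/q^N$. For this we prove an integral ``$R=T$'' theorem in cohomological weight, with arbitrary ramification at $\Sigma$ and without assuming that $\ov r$ is $q$-distinguished.

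Several of the ideas come from earlier work. The twisting involution was used for dihedral representations by Cho and Vatsal \cite{CV}. That the Asai representation is a summand of the adjoint of $r$ is well known; Loeffler and Zerbes \cite[Appendix A]{LZ} use it to discuss the eigenvariety at theta lifts. Lower bounds for Selmer groups by congruence ideals go back to Mazur and Wiles. The closest ones to ours are those of Urban \cite{Urban} and, for Yoshida lifts, of Hsieh and Palvannan \cite{HP}. The quotient $\bfT[T_q]/\bfT$ is the analogue for $\GSp_4$ of ``doubling'' for weight one modular forms, due to Wiese \cite{Wiese} and Calegari and Geraghty \cite{CG18}, and Lemma \ref{double} is a version of local results in \cite{CG18} and \cite{Snowden}. Deducing flatness of a deformation ring from its finiteness follows \cite{KW} and \cite{Snowden}. Integral modularity lifting theorems for $\GSp_4$ at minimal level can be found in \cite{CG20} and \cite{DP}. The theorem of \cite{CG20} is in weight $(k,2)$, but its conditions on ramification fail for $\ov r$ as soon as an odd prime ramifies in $K$.

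We do not prove the other step of Ribet's method, which would relate the left side of \eqref{intro} to the Asai $L$-value. Section \ref{comments} says what remains to be done.

\section{Tensor induction and the adjoint representation}

We fix $\ov\bfQ_q\cong\bfC$ and a complex conjugation $c\in G_\bfQ$. Frobenius elements are arithmetic, so that $\det\rho=\epsilon^{k-1}$ for the cyclotomic character $\epsilon$. A bar denotes reduction modulo $\varpi$, and $\delta$ always satisfies $\delta^2=0$. Recall that $\As^\pm(\rho)$ is the extension of $\rho\otimes\rho^c$ to $G_\bfQ$ on which $c$ acts by $x\otimes y\mapsto\pm y\otimes x$. We have $\As^-(\rho)=\As^+(\rho)\otimes\chi$. Put
$$\nu=\epsilon^{k-1}\chi^k,\qquad T=\As^{(-1)^k}(\rho)(1-k)=\As^+(\rho)\otimes\nu^{-1},\qquad W=T\otimes E/\Oo .$$
Thus $\nu$ is the extension of $\det\rho$ to $G_\bfQ$ with $\nu(c)=-1$.

Let $L_0$ be the lattice underlying $\rho$, so that $r$ acts on $L=L_0\oplus cL_0$. Choose a perfect alternating form on $L_0$ and extend it to $L$ by
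$$\langle L_0,cL_0\rangle=0,\qquad\langle cx,cy\rangle=-\langle x,y\rangle\quad(x,y\in L_0).$$
Then $r$ takes values in $\GSp(L)=\GSp_4(\Oo)$ and has multiplier $\nu$. Let $s\in{\rm Sp}(L)$ act by $1$ on $L_0$ and by $-1$ on $cL_0$. It satisfies $s(r\otimes\chi)s^{-1}=r$. Hence the eigenspaces $\fg^\pm$ of conjugation by $s$ on $\fg=\mathfrak{sp}(L)$ are stable under $G_\bfQ$.

\begin{lemma}\label{adjoint}
We have $\fg^+\cong\ind_K^\bfQ\ad^0\rho$ and $\fg^-\cong T$.
\end{lemma}

\begin{proof}
Sending $xy$ to the endomorphism $z\mapsto\langle x,z\rangle y+\langle y,z\rangle x$ identifies $\Sym^2L\otimes\nu^{-1}$ with $\fg$. The $(+1)$-eigenspace of $s$ on $\Sym^2L$ is $\Sym^2L_0\oplus\Sym^2cL_0$. The $(-1)$-eigenspace is $L_0\cdot cL_0$. On the latter $c$ sends $x\cdot cy$ to $y\cdot cx$, so it is $\As^+(\rho)$.
\end{proof}

Our only standing hypothesis on the residual representation is
\begin{equation}\label{H}
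H^0(\bfQ,\ov\fg)=0 .
\end{equation}
By the lemma this says that $\End_{G_K}(\ov\rho)=\bfF$ and $H^0(\bfQ,\ov T)=0$. It holds if $\ov r$ is absolutely irreducible, which is the case treated in \cite{Ber15}. It also holds if $\ov\rho$ is absolutely irreducible and descends to an odd representation $\sigma$ of $G_\bfQ$, since then $\ov T\cong\ad^0\sigma\oplus\chi$.

Let $\Sigma\not\ni q$ be a finite set of primes such that $\rho$ is unramified outside $\Sigma\cup\{q\}$. Let $\Gamma$ be the Galois group over $\bfQ$ of the maximal extension of $K$ unramified outside $\Sigma\cup\{q\}$. The group $\Sel=H^1_\Sigma(\bfQ,W)$ consists of the classes lying in $H^1_f(\bfQ_\ell,W)$ for all $\ell\notin\Sigma$, where $H^1_f(\bfQ_\ell,W)$ is the image of $H^1_f(\bfQ_\ell,T\otimes E)$. For $\ell\notin\Sigma\cup\{q\}$ inertia acts on $W$ through a group of order at most $2$. The condition at such an $\ell$ therefore says that the class is unramified, or equivalently that it is unramified over $K$. So
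$$\Sel=\{x\in H^1(\Gamma,W):\ x|_{G_q}\in H^1_f(\bfQ_q,W)\},$$
where $G_q\supset I_q$ are decomposition and inertia groups at $q$. The same description applies with $\fg\otimes E/\Oo$ in place of $W$.

\section{Local conditions at $q$}\label{local}

Coefficient rings are complete Noetherian local $\Oo$-algebras $A$ with residue field $\bfF$. All lifts of $\ov r$ or $\ov r|_{G_q}$ take values in $\GSp_4(A)$ and have multiplier $\nu$. We work under one of the following two hypotheses, each with its own notion of an \emph{admissible} lift.

\medskip
\noindent(FL) \ The representation $\rho$ is short crystalline at the places above $q$, in the sense of \cite[\S1.1.2]{DFG} used in \cite{Ber15}. A lift is admissible if its Artinian quotients, restricted to $G_q$, lie in the corresponding Fontaine-Laffaille category.

\medskip
\noindent(Ord) \ For $v\mid q$ the representation $\rho|_{G_{K_v}}$ has an unramified free quotient of rank one. Then $L$ has a $G_q$-stable Lagrangian summand $F$ on which $I_q$ acts by $\epsilon^{k-1}$, and $L/F$ is unramified. Let $\alpha,\beta\in\Oo^*$ be the eigenvalues of Frobenius on $L/F$. We require that $k\not\equiv1\pmod{q-1}$, and that
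$$(\alpha^2-1)(\alpha\beta-1)(\beta^2-1)\in\Oo^*\quad\text{if }k\equiv0\text{ or }2\pmod{q-1}.$$
A lift is \emph{parabolic} if it has a $G_q$-stable Lagrangian summand lifting $\ov F$. We write $Q$ for the rank two quotient by this summand. The lift is admissible if it is parabolic and $Q$ is unramified.

\medskip
In case (Ord) the summand is unique, since $I_q$ acts on $\ov F$ and $\ov Q=\ov L/\ov F$ by different characters. In both cases admissibility is preserved by twisting by $\chi$ and conjugating by $s$.

\begin{lemma}\label{smooth}
Assume {\rm(Ord)}. The universal lifting ring $R_q$ of $\ov r|_{G_q}$ is a power series ring over $\Oo$ in $20$ variables. Parabolic lifts are classified by a quotient $R_q^P$, which is a power series ring in $9$ variables over the universal $\GL_2$-lifting ring $R_{\ov Q}$ of $\ov Q$.
\end{lemma}

\begin{proof}
The constituents of $\ov\fg|_{G_q}$ are four unramified characters, the three constituents of $\Sym^2\ov Q{}^\vee\otimes\ov\nu$, and the inverses of these three. By (Ord) none of them is $\ov\epsilon$. So $H^2(G_q,\cdot)$ vanishes on every subquotient $M$ of $\ov\fg$, and $\dim Z^1(G_q,M)=2\dim M$ by the local Euler characteristic formula. This proves the first claim.

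A parabolic lift is given by a Lagrangian lifting $\ov F$, a lift $Q$ of $\ov Q$, and a cocycle with values in $\Sym^2Q^\vee\otimes\nu$ lifting the residual one. The Lagrangian contributes $3$ free parameters. The cocycle is unobstructed and contributes $6$. The map $R_q\to R_q^P$ is onto because the Lagrangian is unique.
\end{proof}

For a cocycle $\phi$ with values in $\fg\otimes M$, where $M$ is a finitely generated $\Oo$-module, $(1+\delta\phi)r$ is a lift to $\Oo\oplus\delta M$. We call $\phi$ admissible if this lift is. We extend the notion to $M=E$ and $M=E/\Oo$ by taking direct limits.

\begin{lemma}\label{tangent}
The classes of admissible cocycles in $H^1(G_q,\fg\otimes E/\Oo)$ form the subgroup $H^1_f(\bfQ_q,\fg\otimes E/\Oo)$.
\end{lemma}

\begin{proof}
In case (FL) this is the comparison between Fontaine-Laffaille extensions and $H^1_f$ in \cite[\S2.1]{DFG}, applied to $\End(L)$, of which $\fg$ is a direct summand.

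Assume (Ord). Unramified lifts of $\ov Q$ depend on $4$ parameters, so by Lemma \ref{smooth} admissible lifts are classified by a power series ring in $13$ variables. The admissible cocycles with values in $\fg\otimes M$ are therefore identified with $M^{13}$, functorially in $M$. In particular those for $E/\Oo$ are the images of those for $E$. The latter give a subspace of $H^1(G_q,\fg\otimes E)$ of dimension $13-(10-h^0)=3+h^0$, where $h^0=\dim H^0(G_q,\fg\otimes E)$.

An admissible lift of $r$ to $E[\delta]$ is ordinary, hence semistable \cite{PR}. By (Ord) no two of its Frobenius eigenvalues have ratio $q$, so it is crystalline. Our subspace thus lies in $H^1_f(\bfQ_q,\fg\otimes E)$. This space also has dimension $3+h^0$, by \cite[Corollary 3.8.4]{BK}, so the two are equal.
\end{proof}

\section{Construction of all elements in the Selmer group}

Assume \eqref{H} and one of (FL), (Ord). By \eqref{H} the representation $\ov r$ of $\Gamma$ has a universal symplectic deformation ring $R^{\rm univ}$ with multiplier $\nu$ (see \cite{Til}). Let $R$ be its quotient classifying admissible deformations, and let $t(g)\in R$ be the trace of $g$ in the universal one. Let $\fp$ be the kernel of the map $R\to\Oo$ given by $r$.

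The operation $\varrho\mapsto s(\varrho\otimes\chi)s^{-1}$ defines an involution $\iota$ of $R$. It preserves $\fp$, and $\iota(t(g))=\chi(g)t(g)$. We write $R=R^+\oplus R^-$ and $\fp=\fp^+\oplus R^-$ for the eigenspace decompositions. As $q$ is odd, $R^+$ is a complete Noetherian local ring and $R^-$ is a finite $R^+$-module.

\begin{thm}\label{galois}
\begin{enumerate}
\item There is an isomorphism $R^-/\fp^+R^-\cong\Sel^\vee$. For $g\notin G_K$ it sends $t(g)$ to the functional $[\phi]\mapsto\tr(\phi(g)r(g))$. In particular, $\Sel\ne0$ if and only if $\ov r$ has an admissible deformation to $\bfF[\delta]$ which is not fixed by $\iota$.
\item Let $\tilde R_1,\dots,\tilde R_j:\Gamma\to\GSp_4(\Oo)$, with $j\ge1$, be admissible lifts which are absolutely irreducible on $G_K$. Let $A$ and $\fI_A$ be the images of $R^+$ and $\fp^+$ under the resulting map $R\to\Oo^j$. Then
$$\length_\Oo\Sel\ \ge\ \length_\Oo A/\fI_A\ \ge\ 1 .$$
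If $j=1$ and $\fI_A=(\varpi^n)$, then $\Sel$ contains a copy of $\Oo/\varpi^n$.
\item Suppose that $\ov r$ is absolutely irreducible. Then $R^-$ is generated over $R^+$ by the $t(g)$ with $g\notin G_K$, and $\fp^+$ is generated by the $t(g)-\tr r(g)$ with $g\in G_K$. Hence in {\rm(2)} the algebra $A$ is generated by the traces on $G_K$, and $\fI_A$ is the ideal of congruence of these traces with $\tr\rho+\tr\rho^c$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a finite $\Oo$-module $M$, the group $\Hom_\Oo(\fp/\fp^2,M)$ classifies the admissible deformations $(1+\delta\phi)r$ to $\Oo\oplus\delta M$. By \eqref{H}, two cocycles give the same deformation exactly when they are cohomologous. Passing to the limit and using Lemma \ref{tangent} we get
$$\Hom_\Oo(\fp/\fp^2,E/\Oo)=H^1_\Sigma(\bfQ,\fg\otimes E/\Oo).$$
The involution sends $(1+\delta\phi)r$ to $(1+\delta\,s\phi s^{-1})r$. By Lemma \ref{adjoint} the $(-1)$-eigenspace on the right is therefore $\Sel$. The $(-1)$-eigenspace of $\fp/\fp^2$ is $R^-/\fp^+R^-$. This gives the isomorphism, and the formula follows by taking the trace of $(1+\delta\phi(g))r(g)$. By Nakayama's lemma $\Sel\ne0$ if and only if $R^-\ne0$, and this holds if and only if some map $R\to\bfF[\delta]$ is non-zero on $R^-$.

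(2) If the map $R\to\Oo$ given by $\tilde R_i$ killed $R^-$, we would have $\tilde R_i\cong\tilde R_i\otimes\chi$. This contradicts absolute irreducibility on $G_K$. So the image $B$ of $R^-$ in $\Oo^j$ has non-zero projection to each factor, and is a faithful $A$-module. Its Fitting ideal over $A$ is therefore zero, and so is the Fitting ideal of $B/\fI_AB$ over $A/\fI_A$. Now $A/\fI_A$ is a quotient of $R^+/\fp^+=\Oo$, and it is non-zero because $R^+$ is local. It follows that $\length B/\fI_AB\ge\length A/\fI_A\ge1$. By (1), $B/\fI_AB$ is a quotient of $\Sel^\vee$. If $j=1$ then $B$ is free of rank one over $A=\Oo$, so that $B/\fI_AB\cong\Oo/\varpi^n$.

(3) Since $\ov\fg$ is a direct summand of $\End(\ov L)$, the ring $R^{\rm univ}$ is a quotient of the $\GL_4$-deformation ring of $\ov r$. It is therefore topologically generated by traces \cite{Car}. Let $\fa\subset R^+$ be the ideal generated by the $t(g)-\tr r(g)$ for $g\in G_K$. Let $J\subset R$ be the ideal generated by the $t(g)$ for $g\notin G_K$. Then $\fp=\fa R+J$. Taking $(-1)$-eigenspaces and applying Nakayama's lemma gives the claim about $R^-$. Taking $(+1)$-eigenspaces gives $\fp^+=\fa+R^-\cdot R^-$. So it suffices to show that $J^2\subset\fa R$. We argue as in \cite[\S1.5]{BC09}.

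Work over $R_0=R/\fa R$, and let $\mathcal A\subset M_4(R_0)$ be the image of $R_0[G_K]$ under the universal representation $\varrho$. The representations $\ov\rho$ and $\ov\rho^c$ are absolutely irreducible and distinct. So $\mathcal A$ reduces onto $M_2(\bfF)\times M_2(\bfF)$, and by lifting matrix units we find a basis in which
$$\mathcal A=\begin{pmatrix}M_2(R_0)&M_2(\fb)\\M_2(\fb')&M_2(R_0)\end{pmatrix}$$
for ideals $\fb,\fb'$ of $R_0$. The map $\rho\oplus\rho^c:R_0[G_K]\to M_2(R_0)\times M_2(R_0)$ is onto and has the same trace as $\varrho$. As the trace form on its target is non-degenerate, it factors through $\mathcal A$. It sends the idempotent ${\rm diag}(1,1,0,0)$ to an idempotent lifting $(1,0)$, hence to the central element $(1,0)$. So it kills the off-diagonal blocks, and taking traces of their products gives $\fb\fb'=0$.

Modulo $\fb$, or modulo $\fb'$, there is a $G_K$-stable summand $M$ lifting one of $\ov L_0$, $c\ov L_0$. The whole module is then $M\oplus\varrho(c)M$. Elements outside $G_K$ exchange the two summands, and so have trace zero. Thus $JR_0\subset\fb\cap\fb'$ and $J^2R_0=0$, which proves $\fp^+=\fa$. Finally, the maximal ideal of $R^+$ is now generated by $\varpi$ and $\fa$, so $R^+$ is topologically generated by the traces on $G_K$.
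\end{proof}

\begin{rem}
Let $\tilde R$ be as in \cite[Theorem 5.1]{Ber15}, so that $\tilde R^\vee\cong\tilde R\otimes\Psi$ with $\Psi\nu\equiv1\pmod\varpi$. By Schur's lemma its pairing reduces to a multiple of our form on $\ov L$, so it is alternating. The Hodge-Tate weights of a short crystalline representation are determined by its reduction. Hence $(\Psi\nu)^4=(\det r/\det\tilde R)^2$ is unramified at $q$, and so is the pro-$q$ character $\Psi\nu$. After twisting by the square root of $\Psi\nu$ and conjugating, $\tilde R$ becomes an admissible lift. Berger's theorem is then the inequality $\length\Sel\ge1$ in part (2).
\end{rem}

\section{Ordinary automorphic representations of $\GSp_4$}\label{aut}

From now on we make the following assumptions.
\begin{itemize}
\item[(A1)] We have $q\ge7$, and $\ov r|_{G_{\bfQ(\zeta_q)}}$ is absolutely irreducible.
\item[(A2)] Condition (Ord) holds, and $\pi$ is ordinary at $q$. By this we mean that for $v\mid q$ the representation $\pi_v$ is unramified, and that the eigenvalue of Frobenius on the unramified quotient of $\rho|_{G_{K_v}}$ is a root of the Hecke polynomial of $\pi_v$.
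\item[(A3)] The set $\Sigma$ contains the primes at which $\pi$ or $K$ is ramified.
\end{itemize}
By (A3), $\Gamma$ is the Galois group of the maximal extension of $\bfQ$ unramified outside $\Sigma\cup\{q,\infty\}$.

We call a four-dimensional $q$-adic representation \emph{ordinary with weights} $h_1>\dots>h_4$ if its restriction to $G_q$ is upper triangular with diagonal characters $\epsilon^{h_1}\mu_1,\dots,\epsilon^{h_4}\mu_4$, where the $\mu_i$ are unramified. Such a representation is semistable \cite{PR}.

We use Arthur's classification for $\GSp_4$ \cite{Arthur,GT} and local-global compatibility (\cite[Theorem 2.1.1]{BLGGT}, see also \cite[\S3]{Mok}) in the following form. Let $\Pi$ be a cuspidal automorphic representation of $\GSp_4(\bfA)$ with central character $\chi^k$. Suppose that $\Pi_q$ is unramified, that $\Pi_\infty$ is holomorphic of weight $k_1\ge k_2\ge3$, and that the associated representation $\rho_\Pi$ is irreducible.
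\begin{itemize}
\item The representation $\rho_\Pi$ is symplectic with multiplier $\chi^k\epsilon^{k_1+k_2-3}$. At the primes $\ell\ne q$ where $\Pi$ is unramified, $\rho_\Pi$ is unramified and $\tr\rho_\Pi({\rm Frob}_\ell)$ is the eigenvalue $T_\ell(\Pi)$.
\item It is crystalline with weights $k_1+k_2-3$, $k_1-1$, $k_2-2$, $0$. We call $\Pi$ ordinary if these are the valuations of the roots of its Hecke polynomial at $q$. This is equivalent to $\rho_\Pi$ being ordinary, and then
\begin{equation}\label{Tq}
T_q(\Pi)=\sum_{i}q^{h_i}\mu_i({\rm Frob}_q).
\end{equation}
\item The representation $\Pi$ transfers to a regular algebraic, essentially self-dual, cuspidal (RAESDC) representation of $\GL_4(\bfA)$. Conversely, suppose that a RAESDC representation of level prime to $q$ has an irreducible symplectic Galois representation with the above multiplier and weights. Then this Galois representation is $\rho_\Pi$ for such a $\Pi$, which is unramified wherever $\rho_\Pi$ is.
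\end{itemize}

\begin{lemma}\label{residual}
The pair $(\ov r,\ov\nu)$ arises from an ordinary RAESDC representation $\Pi_0$ of $\GL_4(\bfA)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the lift of $\pi$ to $\GSp_4$ which has central character $\chi^k$ and is holomorphic of weight $(k,2)$; see \cite{HST} and \cite[\S5]{Mok}. It is cuspidal and its Galois representation is $r$. It is unramified at $q$, and the roots of its Hecke polynomial there are
$$\alpha,\quad\beta,\quad\chi(q)^kq^{k-1}/\beta,\quad\chi(q)^kq^{k-1}/\alpha .$$
By (Ord) no two of these have ratio $q$, so $\Theta_q$ is a full unramified principal series \cite{ST}. It therefore contains an Iwahori-fixed eigenvector for this ordering of the roots. The two normalised $U_q$-eigenvalues of that vector are the units $\alpha$ and $\alpha\beta$.

By Hida theory for $\GSp_4$ \cite{Hida,Pil}, an ordinary cuspidal eigenform of Iwahori level lies in a family whose specialisations in sufficiently regular weights are classical ordinary cuspforms. Take such a specialisation in a weight congruent to $(k,2)$ modulo $q-1$. Its residual representation $\ov r$ is irreducible, so its transfer $\Pi_0$ to $\GL_4$ is cuspidal.
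\end{proof}

The subgroup of $\ov r(G_\bfQ)$ generated by the elements of $q$-power order lies in $\ov r(G_K)$. Its irreducible constituents therefore have dimension $d\le2$, and $q\ge2(d+1)$. By the appendix to \cite{Thorne}, $\ov r(G_{\bfQ(\zeta_q)})$ is adequate. Together with Lemma \ref{residual} this verifies the hypotheses of the following three results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorem 2.4.1]{BLGGT}, \cite{Thorne})} Let $\varrho:\Gamma\to\GSp_4(\ov\bfQ_q)$ be a lift of $\ov r$ with multiplier $\nu$ which is crystalline and ordinary with distinct weights. Then $\varrho$ arises from a RAESDC representation of $\GL_4(\bfA)$ of level prime to $q$.
\item {\rm(\cite[Theorem B]{Allen})} For such a $\varrho$, no non-zero class in $H^1(\Gamma,\mathfrak{sp}(\varrho))$ is de Rham at $q$.
\item {\rm(\cite[Theorem 2.4.2]{BLGGT}, \cite{Thorne})} Let $S$ consist of $\Sigma$, $q$ and the ramified primes of $\Pi_0$. Let $K'$ be an imaginary quadratic field in which the primes of $S$ split, and which is not contained in the field cut out by $\ov r\oplus\ov\epsilon$. Let $R_{K'}$ classify the $\nu$-polarized deformations of $\ov r|_{G_{K'}}$ which are unramified outside $S$, and whose restriction above $q$ factors through the semistable ordinary lifting ring of fixed distinct weights. Then $R_{K'}$ is finite over $\Oo$.
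\end{enumerate}
\end{thm}

In (3) the semistable ordinary lifting ring is the reduced $\Oo$-flat quotient of the universal lifting ring whose $\ov\bfQ_q$-points are the ordinary lifts of the given weights. At the other places of $S$ we have allowed all components of the universal lifting ring. This is no condition, as that ring is reduced and $\Oo$-flat \cite[Theorem 2.5]{Shotton}.

\section{The Selmer group as a congruence module}

Fix $N\ge1$ and put $m=(q-1)q^{N-1}$. Let $\mS_N$ be the set of systems of Hecke eigenvalues, away from $\Sigma$, of the cuspidal automorphic representations $\Pi$ of $\GSp_4(\bfA)$ such that
\begin{itemize}
\item $\Pi$ has central character $\chi^k$, and $\Pi_\infty$ is holomorphic of weight $(k+m,2+m)$,
\item $\Pi$ is unramified outside $\Sigma$ and ordinary at $q$,
\item $\ov\rho_\Pi\cong\ov r$.
\end{itemize}
Let $\bfT\subset\prod_{\mS_N}\ov\bfQ_q$ be the $\Oo$-algebra generated by the $T_\ell=(T_\ell(\Pi))_\Pi$. Here and below $\ell$ denotes a prime outside $\Sigma\cup\{q\}$. For $\ell=v\ov v$ split in $K$ put $a_\ell=a_v(\pi)+a_{\ov v}(\pi)=\tr r({\rm Frob}_\ell)$. Let $\fI\subset\bfT$ be the ideal generated by the $T_\ell-a_\ell$ for split $\ell$. Finally define the $\bfT$-module
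$$C_N=\bfT[T_q]/\bfT .$$

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. Then $\mS_N$ is finite and non-empty. There is an isomorphism $C_N\cong R/q^N$ which sends the class of $T_q$ to $1$, and under which $T_\ell$ acts as $t({\rm Frob}_\ell)$. It induces an isomorphism
$$C_N/\fI C_N\ \cong\ \Oo/q^N\oplus\bigl(\Sel[q^N]\bigr)^\vee .$$
Here $T_q$ generates the first summand. The second is generated by the $T_\ell T_q$ with $\ell$ inert, and $T_\ell T_q$ corresponds to the functional $[\phi]\mapsto\tr\bigl(\phi({\rm Frob}_\ell)r({\rm Frob}_\ell)\bigr)$.
\end{thm}

The proof proceeds by a series of lemmas which identify $\bfT[T_q]$ with a deformation ring. Fix a lift $\varphi\in G_q$ of Frobenius with $\epsilon(\varphi)=1$. Given a lift $Q:G_q\to\GL_2(A)$ of $\ov Q$, let $A\uu$ be the quotient of the polynomial ring $A[u]$ by the following elements:
\begin{itemize}
\item $\det Q(\tau)-\epsilon(\tau)^{-m}$ for $\tau\in I_q$,
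\item all $2\times2$ determinants formed from the rows of $Q(\varphi)-u$ and of the $Q(\tau)-1$ for $\tau\in I_q$.
\end{itemize}
This construction does not depend on the basis and commutes with base change. One of the relations is $\det(Q(\varphi)-u)$, so $A\uu$ is finite over $A$. It is local if $\ov\alpha=\ov\beta$, and a product of two local rings otherwise.

\begin{lemma}\label{double}
\begin{enumerate}
\item The cokernel of $A\to A\uu$ is generated by $u$. Its annihilator is the ideal $\fb$ generated by $q^N$ and the entries of the $Q(\tau)-1$ for $\tau\in I_q$.
\item Each local factor of $R_{\ov Q}\uu$ is Cohen-Macaulay, and flat of relative dimension $5$ over $\Oo$. If $\ov\alpha\ne\ov\beta$ it is formally smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $A[u]/\det(Q(\varphi)-u)$ is free over $A$ on $1,u$. The annihilator therefore consists of the coefficients of $u$ in the elements of the ideal generated by the other relations. Since $\epsilon^m(I_q)=1+q^N\bfZ_q$, these relations all lie in $\fb A[u]$. So the annihilator is contained in $\fb$.

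Conversely, let $(a,b)$ be a row of some $Q(\tau)-1$. Pairing it with the two rows of $Q(\varphi)-u$ gives relations in which the coefficients of $u$ are $\pm a$ and $\pm b$. Multiplying the first relation by $u$ then shows that $1-\epsilon(\tau)^{-m}$ lies in the annihilator as well, and hence so does $q^N$.

(2) Suppose that $\ov\alpha\ne\ov\beta$. Then $Q(\varphi)$ is diagonalisable, and on each local factor $u$ is one of its eigenvalues. The relations say that $I_q$ fixes the $u$-eigenline pointwise and acts on the quotient by $\epsilon^{-m}$. Such a lift is given by a line ($1$ parameter), the values of two characters at $\varphi$ ($2$ parameters), and a cocycle with values in the ratio of these characters. This ratio is residually unramified, hence different from $\ov\epsilon$. So the cocycle is unobstructed and gives $2$ more parameters.

Suppose that $\ov\alpha=\ov\beta$. After an unramified twist we may assume that both equal $1$. Every lift then factors through the maximal pro-$q$ quotient of $G_q$. As $\zeta_q\notin\bfQ_q$, this group is free on $\varphi$ and an element $\tau_0\in I_q$, and the image of $I_q$ is the closed normal subgroup generated by $\tau_0$. Put $X=Q(\tau_0)-1$ and $Y=Q(\varphi)-u$. For $\tau\in I_q$ the matrix $Q(\tau)-1$ is a linear combination of non-empty words in $X$ and $Y$, so its rows are combinations of their rows. Also the character $\epsilon^m\det Q$ is trivial on $I_q$ once it is trivial on $\tau_0$, and $\det(1+X)=1+\tr X$ when $\det X=0$. Hence $R_{\ov Q}\uu$ is the completion, at a closed point of the special fibre, of
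$$D[u]/\bigl(1+\tr X-\epsilon(\tau_0)^{-m}\bigr).$$
Here $D$ is the coordinate ring over $\Oo$ of the $4\times2$ matrices $\binom XY$ of rank at most one. The ring $D$ is Cohen-Macaulay and $\Oo$-flat, with integral fibres of dimension $5$ \cite{HE}. The function $\tr X$ is not constant on its special fibre. So $\varpi$ and the displayed element form a regular sequence in $D[u]$, and the claim follows.
\end{proof}

Let $R^P$ be the quotient of $R^{\rm univ}$ classifying parabolic deformations, and put
$$R_N=R^P\uu .$$
By Lemma \ref{double}(1) we have an isomorphism of $R^{\rm univ}$-modules
\begin{equation}\label{coker}
R_N/{\rm im}(R^{\rm univ})\ \cong\ R/q^N,\qquad u\mapsto-1 .
\end{equation}
In particular $R_N\ne0$.

Consider a point of $R_q^P\uu$ with values in $E'$ or $E'[\delta]$, for a finite extension $E'$ of $E$. Since $\det Q$ is ramified, some $Q(\tau)-1$ has an entry which is a unit. All the rows in the definition of $R_q^P\uu$ are then multiples of one unimodular row. Its kernel is a free summand of rank one, equal to $Q^{I_q}$, on which $\varphi$ acts by $u$. So $u$ is determined by the representation. The representation has a full flag on whose graded pieces $I_q$ acts by
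\begin{equation}\label{weights}
\epsilon^{k-1+m},\quad\epsilon^{k-1},\quad1,\quad\epsilon^{-m}.
\end{equation}
It is therefore ordinary and semistable. Two of its Frobenius eigenvalues can have ratio $q$ only if $k=2$ and $u^2\equiv1\pmod\delta$. This is excluded by (Ord), so the representation is crystalline.

\begin{lemma}\label{finite}
The ring $R_N$ is finite over $\Oo$.
\end{lemma}

\begin{proof}
It suffices to treat the reduced quotient $B$ of a local factor of $R_N$. Choose $K'$ as in Theorem \ref{known}(3). A symplectic representation with odd multiplier $\nu$ restricts to a $\nu$-polarized representation of $G_{K'}$ (see \cite[\S1.1]{BLGGT}). By Lemmas \ref{smooth} and \ref{double} the ring $R_q^P\uu$ is $\Oo$-flat, so its $\ov\bfQ_q$-points are Zariski dense. They are all ordinary with the weights \eqref{weights}. The representation over its reduced quotient therefore factors through the semistable ordinary lifting ring, and we obtain a map $R_{K'}\to B$.

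Let $\mathfrak P$ be a prime of $B$ above the maximal ideal of $R_{K'}$. The representation over $B/\mathfrak P$ is equivalent to $\ov r$ on $G_{K'}$, so it has finite image, and its traces generate a finite field. Now $B$ is finite over the image of $R^{\rm univ}$, which is topologically generated by traces. Hence $B/\mathfrak P$ is finite and $\mathfrak P$ is maximal. It follows that $B$ is finite over $R_{K'}$, and so over $\Oo$.
\end{proof}

\begin{lemma}\label{flat}
The ring $R_N$ is $\Oo$-flat. If $\ov\alpha\ne\ov\beta$, its two local factors are complete intersections.
\end{lemma}

\begin{proof}
Put $h=\dim H^2(\Gamma,\ov\fg)$. As $\nu(c)=-1$, the invariants of $c$ on $\ov\fg$ have dimension $4$. The global Euler characteristic formula gives $\dim H^1(\Gamma,\ov\fg)=6+h$, so $\dim Z^1(\Gamma,\ov\fg)=16+h$. The universal lifting ring $R^\square$ of $\ov r$ is therefore a quotient of $\Oo[[z_1,\dots,z_{16+h}]]$ by $h$ elements. It is also a power series ring in $10$ variables over $R^{\rm univ}$. Since $R_q$ is a power series ring in $20$ variables, we get
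$$R_N[[x_1,\dots,x_{10}]]\ \cong\ R^\square\otimes_{R_q}R_q^P\uu\ \cong\ R_q^P\uu[[z_1,\dots,z_{16+h}]]/(f_1,\dots,f_{h+20})$$
for suitable elements $f_i$.

By Lemmas \ref{smooth} and \ref{double}, each local factor of $R_q^P\uu[[z_1,\dots,z_{16+h}]]$ is Cohen-Macaulay of dimension $1+5+9+16+h=31+h$. It is regular if $\ov\alpha\ne\ov\beta$. By Lemma \ref{finite} its quotient by the $h+21$ elements $f_1,\dots,f_{h+20},\varpi$ has dimension $10$. These elements therefore form a regular sequence, which proves both claims.
\end{proof}

\begin{lemma}\label{RT}
The $\ov\bfQ_q$-points of $R_N$ are in bijection with $\mS_N$. Evaluation at them is an isomorphism $R_N\cong\bfT[T_q]$, which identifies the image of $R^{\rm univ}$ with $\bfT$. Moreover $T_q+u\in\bfT$.
\end{lemma}

\begin{proof}
For $\Pi\in\mS_N$ the representation $\rho_\Pi\otimes\epsilon^{-m}$ is a lift of $\ov r$ with multiplier $\nu$, and it is ordinary with the weights \eqref{weights}. So it defines a point of $R_N$. Conversely, by Theorem \ref{known}(1) and descent to $\GSp_4$, the representation $\varrho$ at any point has this form. A point is determined by $\tr\varrho$, since $R^{\rm univ}$ is generated by traces and $u$ is determined by $\varrho$. This gives the bijection.

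A tangent vector to $R_N[1/q]$ at a point gives a deformation of $\varrho$ to $E'[\delta]$, which we have seen is semistable. By Theorem \ref{known}(2) this deformation is trivial. As it determines $u$, the tangent vector is zero. So the finite $E$-algebra $R_N[1/q]$ is reduced, and by Lemma \ref{flat} the ring $R_N$ embeds in $\prod_{\mS_N}\ov\bfQ_q$. The universal trace of ${\rm Frob}_\ell$ maps to $\ell^{-m}T_\ell$. By the Chebotarev density theorem the image of $R^{\rm univ}$ is $\bfT$.

Put $u'=\tr Q(\varphi)-u$. Both $u$ and $u'$ are units in $R_N$, as their product is $\det Q(\varphi)$. Since $\epsilon(\varphi)=1$, formula \eqref{Tq} reads
$$T_q=u'+q^mu+\chi(q)^k\bigl(q^{k-1+m}u^{-1}+q^{k-1+2m}u'^{-1}\bigr).$$
Thus $T_q\in R_N$. We have $m\ge N$, so $q^mR_N\subset\bfT$ by \eqref{coker}, and hence $T_q+u\in\bfT$. As $R_N=\bfT+\bfT u$, we conclude that $R_N=\bfT[T_q]$.
\end{proof}

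\begin{proof}[Proof of Theorem \ref{main}]
The ring $R_N$ is non-zero, finite and flat over $\Oo$. So $\mS_N$ is finite and non-empty. Lemma \ref{RT} and \eqref{coker} give an isomorphism $C_N\cong R/q^N$ with $T_q\mapsto1$. Since $\ell^m\equiv1\pmod{q^N}$, the operator $T_\ell$ acts as $t({\rm Frob}_\ell)$. By Theorem \ref{galois}(3) and the Chebotarev density theorem, $\fI C_N$ corresponds to the ideal generated by $\fp^+$. Therefore
$$C_N/\fI C_N\ \cong\ \bigl(R^+/\fp^+\oplus R^-/\fp^+R^-\bigr)\otimes\bfZ/q^N\ \cong\ \Oo/q^N\oplus\Sel^\vee/q^N\Sel^\vee$$
by Theorem \ref{galois}(1). The last summand is the dual of $\Sel[q^N]$. The description of its generators follows from parts (1) and (3) of the same theorem.
\end{proof}

\begin{cor}\label{cor}
Assume {\rm(A1)--(A3)} and let $N\ge1$.
\begin{enumerate}
\item $\Sel\ne0$ if and only if $T_\ell T_q\notin\bfT$ for some inert $\ell$.
\item Let $\Pi,\Pi'\in\mS_N$ have eigenvalues in $\Oo$, with $T_q(\Pi)\not\equiv T_q(\Pi')\pmod\varpi$. Let $j$ be the least $\varpi$-adic valuation of $T_\ell(\Pi)$ for inert $\ell$. Suppose that $T_\ell(\Pi)\equiv T_\ell(\Pi')\pmod{\varpi^{n+j}}$ for all $\ell$, and that $T_\ell(\Pi)\equiv a_\ell\pmod{\varpi^n}$ for split $\ell$. Then $\Sel$ contains a copy of $\Oo/\varpi^n$.
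\item If $\ov\alpha\ne\ov\beta$, then $\dim_\bfF\Sel[\varpi]\le\log_2(\#\mS_N)-1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The elements $T_\ell T_q$ for inert $\ell$ correspond to generators of $R^-/q^NR^-$ over $R^+$. By Nakayama's lemma this module vanishes exactly when $\Sel$ does.

(2) The difference of the two eigenvalue maps is a surjection $C_N\to\Oo/\varpi^{n+j}$. It is $\bfT$-linear if $\bfT$ acts on the target through $\Pi$. So the eigenvalue map of $\Pi$ on $\bfT$ induces a map $R/q^N\to\Oo/\varpi^{n+j}$. This sends $R^-$ onto $\varpi^j\Oo/\varpi^{n+j}$ and $\fp^+$ into $(\varpi^n)$. Hence $R^-/\fp^+R^-$ surjects onto $\Oo/\varpi^n$.

(3) Put $d=\dim\Sel[\varpi]$. Each of the two local factors of $R_N/\varpi$ surjects onto $R/\varpi$, by sending $u$ to the relevant eigenvalue of $Q(\varphi)$. So each has embedding dimension at least $d$. By Lemma \ref{flat} each is an Artinian complete intersection. In a minimal presentation the relations vanish to order at least two, so each has length at least $2^d$. The two lengths add up to the rank of $R_N$, which is $\#\mS_N$.
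\end{proof}

None of the forms occurring here is a theta lift from $K$. In particular the integer $j$ in part (2) is finite.

\begin{lemma}\label{stable}
For $\Pi\in\mS_N$ the representation $\rho_\Pi|_{G_K}$ is absolutely irreducible.
\end{lemma}

\begin{proof}
Otherwise $\varrho=\rho_\Pi\otimes\epsilon^{-m}$ is isomorphic to $\varrho\otimes\chi$. Then $\varrho$, and with it the corresponding representation of $\GL_4(\bfA)$, is also essentially self-dual with the even multiplier $\nu\chi$. By \cite[Corollary 1.3]{BC11} the pairing on $\varrho$ with this multiplier is symmetric. On the other hand, changing the sign of our form on $cL_0$ gives an alternating form on $\ov r$ with multiplier $\ov\nu\chi$. As $\ov r$ is absolutely irreducible, this contradicts Schur's lemma.
\end{proof}

\section{Comments on the Bloch-Kato conjecture}\label{comments}

By Theorem \ref{main} and Lemma \ref{stable}, under (A1)--(A3) there is always a crystalline $\tilde R$ satisfying every hypothesis of \cite[Theorem 5.1]{Ber15} except shortness. This is so whatever the size of $\Sel$. In cohomological weight, therefore, the existence of a stable form congruent to the theta lift carries no information. The Selmer group is measured instead by the congruences among these stable forms which hold away from $q$ but fail for $T_q$.

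Suppose that $q>2k$, and let $\Omega$ be the Deligne period in \cite[Conjecture 4.2]{Ber15}. Since $H^0(\bfQ,W)=0$, Theorem \ref{main} shows that this case of the Bloch-Kato conjecture is equivalent to the equality
$${\rm ord}_\varpi\frac{L^\Sigma(1,\As^{(-1)^k}(\pi))}{\Omega}=\length_\Oo C_N/\fI C_N-\length_\Oo\Oo/q^N\qquad\text{for all large }N,$$
in which no Galois cohomology appears. We have proved neither inequality between the two sides, nor that the right side is bounded in $N$. At non-ordinary primes we have only Theorem \ref{galois}. Finally, our converse to Berger's theorem uses either torsion coefficients or cohomological weight. We do not know whether $\Sel\ne0$ forces the existence of a short crystalline $\tilde R$ in characteristic zero, and we do not expect it to.

\end{document}
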